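\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx,amsmath,amssymb}
\usepackage{fullpage,microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ddc}{dd^c}
\newcommand{\one}{\mathbf 1}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\begin{document}
\title[Minimality without maximality]{A short proof that minimal $m$-subharmonic functions can have nonmaximal Hessian measures}
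\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do and Nguyen showed that, for $2\le m\le n$, the Cegrell class $\F_m$ of the unit ball contains H\"older continuous minimal functions whose Hessian measures are not maximal. We give a short proof of their theorem. In place of slicing and energy classes, it uses a single auxiliary function, and it yields a minimality criterion on every bounded $m$-hyperconvex domain. As a complement, we show directly that the examples are H\"older continuous with every exponent less than $1/m$.
\end{abstract}
\maketitle

\section{Introduction and main results}

For $1\le m\le n$, the complex Hessian operator
\[
H_m(u)=(\ddc u)^m\wedge\beta^{n-m},\qquad
\ddc=\frac{i}{\pi}\partial\bar\partial,\qquad \beta=\ddc|z|^2,
\]
acts on $m$-subharmonic functions in $\C^n$. It is a multiple of the Laplacian when $m=1$ and is the Monge--Amp\`ere operator when $m=n$. Throughout, $\Omega$ is a bounded $m$-hyperconvex domain, and $\SH_m^-(\Omega)$ is the cone of nonpositive $m$-subharmonic functions on it.

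B\l ocki~\cite{Bl05}, following Bedford and Taylor~\cite{BT76,BT82}, gave $H_m$ a meaning for nonsmooth functions. Lu~\cite{Lu15} carried Cegrell's classes~\cite{Ce98,Ce04} over to this setting. Only two of these classes are needed here, $\E_{0,m}$ and $\F_m$; they are defined in Section~\ref{sec:main}.

The following ordering of finite positive measures is due to Bengtson~\cite{Be17} for $m=n$ and to V.~T.~Nguyen~\cite{Ng18} in general:
\[
\nu\succeq_m\mu
\quad\Longleftrightarrow\quad
\int_\Omega\varphi\,d\nu\le\int_\Omega\varphi\,d\mu
\quad\text{for all }\varphi\in\E_{0,m}(\Omega)\cap C(\Omega).
\]
One calls $\mu$ \emph{maximal} if no other measure $\nu$ of the same total mass satisfies $\nu\succeq_m\mu$. One calls $u\in\F_m(\Omega)$ \emph{minimal} if no other $v\in\F_m(\Omega)$ of the same total Hessian mass satisfies $v\le u$. Nguyen proved that $u$ is minimal whenever $H_m(u)$ is maximal~\cite[Proposition~5]{Ng18}, and he asked about the converse. Do and Nguyen~\cite{DN26} recently disproved it for $2\le m\le n$ with the examples below.

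Write $z=(\zeta,w)\in\C\times\C^{n-1}$ and $\zeta=x+iy$. Let $B$ be the unit ball, and let $\sigma=dx\,dV(w)$ be Lebesgue measure on the real hyperplane $\Pi=\{y=0\}$. For $0<r<1/2$, put
\[
K_r=\{z\in\Pi:\ |x|\le1/4,\ |w|\le r\}\subset B,\qquad
\mu_r=\frac{\one_{K_r}\,\sigma}{\sigma(K_r)}.
\]

\begin{theorem}[{\cite[Theorem~1.1]{DN26}}]\label{thm:main}
Let $2\le m\le n$ and $0<r<1/2$.
\begin{enumerate}
\item Exactly one $u_r\in\E_{0,m}(B)\cap C(\overline B)$ satisfies $H_m(u_r)=\mu_r$, and it is H\"older continuous on $\overline B$.
\item The function $u_r$ is minimal in $\F_m(B)$.
\item For $0<s<r$, one has $\mu_s\succeq_m\mu_r$ and $\mu_s\ne\mu_r$. Thus $H_m(u_r)$ is not maximal, even among the Hessian measures of bounded continuous minimal functions.
\item For $0<s<r$, neither $u_s\le u_r$ nor $u_r\le u_s$ holds on $B$.
\end{enumerate}
\end{theorem}

Most of the work in~\cite{DN26} goes into~(ii). The proof there shows that almost every slice of a competitor $v\in\F_m$ belongs to $\F_{m-1}$, disintegrates a mixed Hessian measure of $v$ along the slices, and applies a uniqueness lemma in a finite-energy class on each slice~\cite[Lemmas~2.1 and~2.2, Proposition~2.3]{DN26}. We replace all three steps by the following criterion, whose proof takes a few lines.

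\begin{theorem}\label{thm:criterion}
Let $1\le m\le n$, and let $\psi:\Omega\to[0,1]$ be an $m$-subharmonic function whose zero set has Lebesgue measure zero. If $u\in\F_m(\Omega)\cap C(\Omega)$ and $H_m(u)$ is carried by $\{\psi=0\}$, then $u$ is minimal in $\F_m(\Omega)$.
\end{theorem}

Assertion~(ii) is the case $\psi=y^2$. This test function comes from~\cite{DN26}, where it is integrated against $H_m(u)$ and $H_m(v)$. The new observation is that the same test confines to $\{\psi=0\}$ the Hessian measure of \emph{every} $m$-subharmonic function between $v$ and $u$. If $v\ne u$, however, one of these functions is strictly $m$-subharmonic on a nonempty open set. It is obtained by adding a small multiple of $|z|^2$, the device familiar from the domination principle of Bedford and Taylor~\cite{BT82} and also used in~\cite[Lemma~2.2]{DN26}.

Section~\ref{sec:main} proves both theorems. For~(i), (iii) and~(iv) we follow~\cite{DN26}; in particular, (i) is deduced from the H\"older subsolution theorem, as it is there. Section~\ref{sec:holder} is an optional complement. It shows that the bounded subsolution theorem is enough for~(i), and it gives every H\"older exponent less than $1/m$.

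\section{Minimality and the counterexamples}\label{sec:main}

A bounded function in $\SH_m^-(\Omega)$ belongs to $\E_{0,m}(\Omega)$ if it tends to zero at $\partial\Omega$ and has finite Hessian mass. A function in $\SH_m^-(\Omega)$ belongs to $\F_m(\Omega)$ if it is the limit of a decreasing sequence in $\E_{0,m}(\Omega)$ with bounded Hessian masses; its own Hessian mass is then finite. We use three basic facts from~\cite[Theorems~3.1, 3.9 and~3.16]{Lu15}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each function in $\SH_m^-(\Omega)$ is a decreasing limit of functions in $\E_{0,m}(\Omega)$.
\item If $g\in\SH_m^-(\Omega)$ lies above a member of $\E_{0,m}(\Omega)$, or of $\F_m(\Omega)$, then $g$ belongs to the same class.
\item If $f,g,f_1,\ldots,f_{m-1}\in\F_m(\Omega)$ and $T=\ddc f_1\wedge\cdots\wedge\ddc f_{m-1}\wedge\beta^{n-m}$, then $\ddc f\wedge T$ and $\ddc g\wedge T$ are positive measures, and $\int_\Omega f\,\ddc g\wedge T=\int_\Omega g\,\ddc f\wedge T$ in $[-\infty,0]$.
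\end{enumerate}

\subsection{The minimality criterion}

The next inequality is known; see~\cite[Proposition~2 and Remark~2(1)]{Ng18}. We recall the usual proof.

\begin{lemma}\label{lem:monotone}
If $u,v\in\F_m(\Omega)$, $v\le u$ and $\varphi\in\SH_m^-(\Omega)$, then
\[
\int_\Omega(-\varphi)H_m(u)\le\int_\Omega(-\varphi)H_m(v).
\]
\end{lemma}

\begin{proof}
By~(a) and monotone convergence, we may assume that $\varphi\in\E_{0,m}(\Omega)$. For $T$ as in~(c),
\[
\int_\Omega(-\varphi)\,\ddc u\wedge T
=\int_\Omega(-u)\,\ddc\varphi\wedge T
\le\int_\Omega(-v)\,\ddc\varphi\wedge T
=\int_\Omega(-\varphi)\,\ddc v\wedge T.
\]
Use this $m$ times, each time replacing one factor $\ddc u$ by $\ddc v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $v\in\F_m(\Omega)$, $v\le u$, and that $H_m(u)$ and $H_m(v)$ both have mass $M$. Fix $\varepsilon>0$ and $R\ge\sup_\Omega|z|$, and put
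\[
u^\varepsilon=u+\varepsilon(|z|^2-R^2),\qquad g=\max\{v,u^\varepsilon\}.
\]
Then $v\le g\le u$, and $g\in\F_m(\Omega)$ by~(b). Lemma~\ref{lem:monotone}, applied to $g\le u$ with $\varphi=\psi-1$ and to $v\le g$ with $\varphi=-1$, gives
\[
M=\int_\Omega(1-\psi)H_m(u)
\le\int_\Omega(1-\psi)H_m(g)
\le\int_\Omega H_m(g)
\le\int_\Omega H_m(v)=M.
\]
Hence $\int_\Omega\psi\,H_m(g)=0$. The set $O=\{v<u^\varepsilon\}$ is open, because $v$ is upper semicontinuous and $u$ is continuous. On $O$ we have $H_m(g)=H_m(u^\varepsilon)\ge\varepsilon^m\beta^n$, and so $\int_O\psi\,\beta^n=0$. Since $\psi>0$ almost everywhere, $O$ is empty. Thus $v\ge u^\varepsilon$ on $\Omega$, and letting $\varepsilon\to0$ gives $v=u$.
\end{proof}

\subsection{The chain of measures}

We use the H\"older subsolution theorem in the following form~\cite[Theorem~B$'$]{BZ21}; see also~\cite{BZ20}, and~\cite{KN20} for compactly supported measures. \emph{Let $\mu$ be a finite positive measure on $B$ such that $\mu\le H_m(b)$ for some $b\in\E_{0,m}(B)$ that is H\"older continuous on $\overline B$. Then $\mu=H_m(u)$ for an $m$-subharmonic function $u$ that is H\"older continuous on $\overline B$ and vanishes on $\partial B$.}

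\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Put
\[
\rho=|z|^2-1,\qquad b=\rho+\max\{|y|-1,\,2\rho\}.
\]
On $\overline B$ the function $b$ is convex and Lipschitz, and $3\rho\le b\le0$. Hence $b\in\E_{0,m}(B)$ by~(b). On $K_r$ we have $|z|^2\le5/16$, so $2\rho<-1$. Near $K_r$, therefore, $b=\rho+|y|-1$ and $H_m(b)\ge\ddc|y|\wedge\beta^{n-1}$. The last measure is a positive multiple of $\Delta|y|=2\sigma$. Thus, for a large constant $A$,
\begin{equation}\label{subsolution}
\mu_r\le H_m(Ab).
\end{equation}
The theorem just quoted provides a H\"older continuous solution $u_r$ with zero boundary values. It is nonpositive by the maximum principle and has Hessian mass one, so it lies in $\E_{0,m}(B)$. It is unique by the comparison principle~\cite[Section~2]{BZ20}, according to which bounded $m$-subharmonic functions with zero boundary values are determined by their Hessian measures.

(ii) Apply Theorem~\ref{thm:criterion} with $\psi=y^2$.

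(iii) If $\varphi$ is smooth and $m$-subharmonic with $m\ge2$, positivity of mixed Hessians~\cite[Proposition~2.1]{Bl05} gives $\ddc\varphi\wedge\ddc|\zeta|^2\wedge\beta^{n-2}\ge0$, that is, $\Delta_w\varphi\ge0$. By convolution, every continuous $m$-subharmonic function $\varphi$ on $B$ is subharmonic in $w$. For $|x|\le1/4$, the mean of $\varphi(x,\cdot)$ over $\{|w|\le s\}$ is then at most its mean over $\{|w|\le r\}$. Averaging in $x$ yields $\int\varphi\,d\mu_s\le\int\varphi\,d\mu_r$, so $\mu_s\succeq_m\mu_r$. These two probability measures have different supports, and $\mu_s=H_m(u_s)$ with $u_s$ minimal by~(ii).

(iv) Both functions are minimal and have Hessian mass one. Either inequality would give $u_s=u_r$, contrary to $\mu_s\ne\mu_r$.
\end{proof}

\begin{remark}
Theorem~1.3 of~\cite{DN26} gives a second family of examples, for $m=n$ on a product domain, and their minimality is proved there by means of partial pluricomplex energy. These functions are also continuous, and their Monge--Amp\`ere measures are carried by $\{y=0\}$. Theorem~\ref{thm:criterion} with $\psi=y^2$ therefore covers them as well.
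\end{remark}

\section{A direct H\"older estimate}\label{sec:holder}

The proof of Theorem~\ref{thm:main} is complete. We now give a second proof of~(i), which avoids the H\"older subsolution theorem and produces an explicit exponent. It compares the solution with its translates, in the manner of Walsh~\cite{Wa68} and Bedford--Taylor~\cite{BT76}, through the following standard form of the domination principle.

\begin{lemma}\label{lem:domination}
Let $u,v$ be bounded $m$-subharmonic functions on a domain $G\subset B$, with $\int_GH_m(u)<\infty$ and $\limsup_{z\to\partial G}(v-u)\le0$. If $H_m(u)\le H_m(v)$ on the set $\{u<v\}$, then $v\le u$ on $G$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ and $E=\{u<v+\varepsilon\rho\}\subset\{u<v\}$. The comparison principle~\cite[Section~2]{Lu15} states that $\int_EH_m(v+\varepsilon\rho)\le\int_EH_m(u)$. On $E$ we also have $H_m(v+\varepsilon\rho)\ge H_m(u)+\varepsilon^m\beta^n$, so $E$ has volume zero. Hence $v\le u$ almost everywhere, and then everywhere by subharmonicity.
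\end{proof}

The bounded subsolution theorem~\cite[Theorem~2.2]{NC13} says that a measure on $B$ dominated by the Hessian measure of a bounded $m$-subharmonic function with zero boundary values is itself the Hessian measure of such a function. By~\eqref{subsolution}, it gives $u\in\E_{0,m}(B)$ with $H_m(u)=\mu_r$, and $u$ is unique by Lemma~\ref{lem:domination}. Assertion~(i) thus follows from the next result.

\begin{proposition}\label{prop:holder}
Let $2\le m\le n$, $0<r<1/2$ and $0<\alpha<1/m$. If $u\in\E_{0,m}(B)$ and $H_m(u)=\mu_r$, then $u\in C^{0,\alpha}(\overline B)$.
\end{proposition}

\begin{proof}
Extend $u$ by zero to $\C^n$. For $|h|\le1$, put $u^h(z)=u(z+h)$ and $G_h=B\cap(B-h)$. Lemma~\ref{lem:domination} and~\eqref{subsolution} give $0\ge u\ge Ab\ge-6A\dist(\cdot,\partial B)$ on $B$. Consequently,
\begin{equation}\label{boundary}
u^h-u\le6A|h|\quad\text{outside }G_h,\qquad
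\limsup_{z\to\partial G_h}(u^h-u)\le6A|h|.
\end{equation}
The constants below depend only on $m,n,r$ and $\alpha$.

We first treat translations along $\Pi$. Let $h\in\Pi$ with $0<\delta=|h|<r/2$. Set $I=\{t:1/4-\delta\le|t|\le1/4\}$, $J=[r-\delta,r]$, and
\[
p(\zeta)=|y|+\delta^{-m\alpha}\int_I\log|\zeta-t|\,dt,\qquad
q(w)=|w|^2+\delta^{-m\alpha}\int_J\max\{|w|-t,0\}\,dt.
\]
The function $p$ is continuous and subharmonic, and $q$ is convex. Both integrals are $O(\delta\log(1/\delta))$ on $B$, and $m\alpha<1$. Hence $\Phi=p+q+|z|^2$ is bounded on $B$ uniformly in $\delta$. Moreover, $\Delta p$ is the measure $(2+2\pi\delta^{-m\alpha}\one_I)\,dx$ on the real axis, and $\Delta q\ge1+\delta^{-m\alpha}\one_J(|w|)$. Each point of $K_r\setminus(K_r-h)$ has $x\in I$ or $|w|\in J$. On that set we therefore have
\[
H_m(\Phi)\ge\ddc p\wedge\ddc q\wedge\beta^{n-2}
=c_n\,\Delta p\otimes\Delta q\ge c_n\delta^{-m\alpha}\sigma,
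\qquad c_n>0.
\]
On $K_r\cap(K_r-h)$ we have $H_m(u^h)=\mu_r$. So, for a large constant $C_0$, the function
\[
v=u^h+C_0\delta^\alpha\bigl(\Phi-\sup\nolimits_B\Phi\bigr)-6A\delta
\]
satisfies $H_m(v)\ge H_m(u^h)+C_0^m\delta^{m\alpha}H_m(\Phi)\ge\mu_r$ on $G_h$. By~\eqref{boundary} and Lemma~\ref{lem:domination}, $v\le u$ on $G_h$. Using~\eqref{boundary} outside $G_h$, and the boundedness of $u$ when $|h|\ge r/2$, we obtain
\begin{equation}\label{tangential}
u(z+h)\le u(z)+C_1|h|^\alpha\qquad(z\in\C^n,\ h\in\Pi).
\end{equation}

Next, fix $a\in K_r$ and put $\Theta(z)=|z-a|^\alpha+4n|y|^\alpha$. Since $|y|\le|z-a|$ and $\alpha<1/2$,
\[
\Delta\Theta=\alpha(2n-2+\alpha)|z-a|^{\alpha-2}-4n\alpha(1-\alpha)|y|^{\alpha-2}\le0
\quad\text{outside }\Pi.
\]
The inequality $u\le u(a)+C_1\Theta$ holds on $\Pi$ by~\eqref{tangential}. After increasing $C_1$, it also holds outside $B$, because $u$ is bounded and $K_r\Subset B$. The maximum principle for subharmonic functions extends it to the two half-balls that form $B\setminus\Pi$. Hence
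\begin{equation}\label{on-support}
u(a+h)\le u(a)+C_2|h|^\alpha\qquad(a\in K_r,\ h\in\C^n),
\end{equation}
and we may assume that $C_2\ge6A$.

Finally, take any $h\in\C^n$ with $|h|\le1$, and let $v=u^h-C_2|h|^\alpha$. By~\eqref{on-support}, the set $\{u<v\}$ does not meet $K_r$, so $H_m(u)$ vanishes on it. Lemma~\ref{lem:domination} on $G_h$, together with~\eqref{boundary}, gives $u(z+h)\le u(z)+C_2|h|^\alpha$ for all $z$. Exchanging $z$ and $z+h$ finishes the proof.
\end{proof}

\end{document}
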